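# KILLING TENSORS OF THE RIEMANN EXTENSION OF THE LORENZ SYSTEM OF EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

V. Dryuma associated an eight-dimensional Riemann extension with the Lorenz system

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz. \tag{1}$$

We find all Killing tensors of this space, of every rank and for all positive $\sigma,b,r$.

In general, and in particular for $(\sigma,b,r)=(10,8/3,28)$, they are freely generated by six Killing vectors, the metric and one more tensor of rank two. An invariant algebraic surface of (1) adds one generator. At resonant values of the parameters it adds a second one, whose rank can be arbitrarily large. We also find all differential operators commuting with the Laplace operator, and all polynomial integrals of the characteristics of the eikonal equation.

The main step concerns the system (1) itself. For $\sigma\neq0$ it has an invariant algebraic web, or a Liouvillian first integral, only when $(\sigma,b,r)=(1/2,1,0)$.

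## 1. Introduction

A quadratic system of first order equations becomes, in homogeneous form, the system of geodesics of a constant affine connection. The Riemann extension (E. Patterson, A. Walker, 1952) turns this connection into a metric of neutral signature.

This construction was applied to (1) in (V. Dryuma, 2008, arXiv:0807.0178), where Killing equations were suggested as a source of integrals. That article gives particular solutions of the Laplace equation, and a solution of the eikonal equation under two relations between the parameters. Here we determine all the polynomial integrals and commuting operators of the Lorenz space. The six-dimensional space of planar systems is not considered.

The Killing vectors of a general Riemann extension were reduced to equations on the base in (M. Hammerl, K. Sagerschnig, J. Šilhan, A. Taghavi-Chabert, V. Žádník, arXiv:1604.08471). To treat all ranks for (1) we need to know the invariants of its variational equations.

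The scalar invariants of (1) are well studied. Its invariant algebraic surfaces were classified in (J. Llibre, X. Zhang, J. Math. Phys. 43, 2002) and (P. Swinnerton-Dyer, Math. Proc. Cambridge Philos. Soc. 132, 2002). Its exponential factors and Darboux integrals were studied in (X. Zhang, J. Math. Phys. 43, 2002). Meromorphic integrals were excluded in (K. Huang, S. Shi, W. Li, J. Nonlinear Math. Phys. 25, 2018) when $\sigma b\ne0$ and $2\sqrt{(\sigma-1)^2+4r\sigma}/b$ is not an odd integer. For tensor invariants of general systems there are necessary resonance conditions (V. Kozlov, 1992; Z. Zhao et al., arXiv:2603.07210).

Our result on webs concerns algebraic rather than meromorphic objects. It needs no arithmetic condition, and it covers the whole Liouvillian class of integrals.

The parameters are positive, except in Sections 4 and 5.

## 2. From the Lorenz system to the Riemann space

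Write (1) as $\dot{\mathbf x}=f(\mathbf x)$ and put $\kappa=(\sigma+b+1)/5$. In the variables $v=(\xi,\eta,\theta,\rho)=\rho\,(x,y,z,1)$, Dryuma's homogeneous system is

$$\frac{dv}{ds}=Q(v),\qquad Q(v)=\rho^2\,(f(\mathbf x),0)+\kappa\rho\,v .$$

The components of $Q$ are quadratic forms, and $\operatorname{div}Q=0$. The Riemann extension is the space $D^8=\mathbb R^8$ with coordinates $X^i=(X,Y,Z,u)$, $\Psi_i$ and metric

$${}^8ds^2=2\Psi_kQ^k(dX^1,\dots,dX^4)+2\,d\Psi_k\,dX^k. \tag{2}$$

Formula (2) corrects two misprints in Dryuma's list of coefficients. His $\Gamma^2_{34}$ should be $\Gamma^2_{24}$, which also affects the printed metric, and $\Gamma^1_{14}$ should be $(4\sigma-b-1)/10$.

Let $p_i$ and $v^i$ be the momenta conjugate to $X^i$ and $\Psi_i$. The geodesics have the Hamiltonian $H=p\cdot v-\Psi\cdot Q(v)$ and satisfy

$$\frac{dX^i}{ds}=v^i,\qquad \frac{dv}{ds}=Q(v),\qquad \frac{dp}{ds}=0,\qquad \frac{d\Psi}{ds}=p-Q'(v)^T\Psi .$$

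A Killing tensor of rank $n$ is a first integral which is a form of degree $n$ in the momenta, with coefficients smooth on $D^8$. We allow complex coefficients.

For $S=\Psi\cdot v$ we have $dS/ds=H$, and also $d\rho/ds=\kappa\rho^2$. Differentiation then shows that

$$p_1,\ p_2,\ p_3,\ p_4,\qquad K=e^{-\kappa u}\rho,\qquad L=e^{-\kappa u}\big(\xi+\sigma\rho(X-Y)\big),$$

$$H,\qquad N=e^{-\kappa u}(H+\kappa\rho S) \tag{3}$$

are Killing tensors.

A Darboux polynomial is a polynomial $F(\mathbf x)\neq0$ with $\dot F=\lambda F$, where the cofactor $\lambda$ is a polynomial. Examples go back to (H. Segur, 1982; M. Kuś, 1983). For positive parameters, the classification of Llibre–Zhang and Swinnerton-Dyer says that nonconstant real Darboux polynomials exist only in the following three disjoint cases, and are constant multiples of powers of the indicated $F$.

**(a)** $b=2\sigma$, with $F=x^2-2\sigma z$ and $\lambda=-2\sigma$.

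**(b)** $b=6\sigma-2$ and $(\sigma-1)(r-2\sigma+1)=0$, with $\lambda=-4\sigma$ and

$$F=x^4-4\sigma x^2z-4\sigma^2y^2+4(2\sigma-1)(2\sigma xy-rx^2)+8\sigma(3\sigma-1)(r-2\sigma+1)z .$$

**(c)** $\sigma=b=1$, with $F=y^2+z^2-rx^2$ and $\lambda=-2$.

The same holds for complex Darboux polynomials. Indeed, the product with the conjugate is a real Darboux polynomial, and each listed $F$ is irreducible over $\mathbb C$.

In these cases, with $d=\deg F$, there is one more Killing tensor

$$M=K^de^{-\lambda u}F(\xi/\rho,\eta/\rho,\theta/\rho). \tag{4}$$

In all other cases $M$ is to be omitted from the formulas below.

## 3. From the Killing tensors to a polynomial equation

The Killing tensors of a given rank form a finite-dimensional space (T. Y. Thomas, 1946). This space is preserved by the translations of $X^i$ and by the dilations of $\Psi$, which are homotheties of (2). So every coefficient of a Killing tensor is annihilated by a nonzero polynomial in each of the operators $\partial/\partial X^i$ and $\Psi_k\,\partial/\partial\Psi_k$.

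The last condition makes the coefficient a polynomial in $\Psi$. Indeed, on each ray its Taylor remainder of high order solves an Euler equation and vanishes faster than any nonzero solution can. The other conditions make the coefficient an exponential polynomial in $X^i$.

On the set $\rho\ne0$ we use the time $dt=\rho\,ds$ and put

$$\pi=\rho\,(\Psi_1,\Psi_2,\Psi_3),\qquad \mathbf p=(p_1,p_2,p_3),\qquad h=\mathbf p\cdot\mathbf x-\pi\cdot f .$$

The geodesic equations give

$$\dot{\mathbf x}=f,\qquad \dot\pi=\mathbf p-f'(\mathbf x)^T\pi,\qquad \dot{\mathbf p}=0,\qquad \dot X=x,\quad \dot Z=z,\quad \dot u=1, \tag{5}$$

together with $\dot Y=y$. Moreover

$$H=\rho\,(h+p_4-\kappa S),\qquad N=K(h+p_4),\qquad c:=L/K=x+\sigma(X-Y). \tag{6}$$

Let $D$ be the derivation defined by (5) on the ring $\mathcal R=\mathbb C[\mathbf x,\pi,\mathbf p,X,Z,u]$. In a Killing tensor we substitute

$$\rho=Ke^{\kappa u},\qquad \Psi_4=\frac{S-\pi\cdot\mathbf x}{\rho},\qquad S=\frac{h+p_4-H/\rho}{\kappa},$$

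and in the polynomial factors we express $Y$ through $c$. The tensor becomes a finite sum

$$\sum_k e^{-(k_0u+k_1X+k_2Y+k_3Z)}\,I_k,\qquad I_k\in\mathcal R[K,K^{-1},c,H,p_4]. \tag{7}$$

Distinct exponentials are linearly independent over the polynomials, and $K,c,H,p_4$ are integrals. Therefore each coefficient $I\in\mathcal R$ of $I_k$ satisfies

$$DI=kI,\qquad k=k_0+k_1x+k_2y+k_3z. \tag{8}$$

The next three sections prepare the solution of this equation.

## 4. The Lorenz system at infinity

In this section and the next we assume only that $\sigma\neq0$ and $(\sigma,b,r)\ne(1/2,1,0)$.

At large amplitude the trajectories of (1) are close to elliptic curves. This fact underlies the averaging of (K. Robbins, 1979; C. Sparrow, 1982) and the classification quoted above. We shall use the complex cycles of these curves and their monodromy, in the spirit of (Yu. Ilyashenko, 1969; S. Ziglin, 1982).

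Put $w=\sigma y$, $a=\sigma r+x^2/2-\sigma z$ and

$$\beta=b-2\sigma,\qquad \gamma=(6\sigma-b-2)/3 .$$

The system takes the well-known oscillator form

$$\dot x=w-\sigma x,\qquad \dot w=ax-\tfrac12x^3-w,\qquad \dot a=-ba+\tfrac12\beta x^2+b\sigma r .$$

Define $\zeta,q,W,j$ by

$$a=\zeta^2,\qquad x=\zeta q,\qquad w=\zeta^2W,\qquad W^2=j+q^2-q^4/4. \tag{9}$$

Then $\dot q=\zeta W-\sigma q-q\dot\zeta/\zeta$ and

$$\dot\zeta=\zeta\Big(-\frac b2+\frac\beta4q^2\Big)+\frac{b\sigma r}{2\zeta},$$

$$\frac{dj}{dt}=(b-1)\Big(2j-\frac{q^4}2\Big)+(2\sigma+b-2-\beta j)\,q^2-\frac{b\sigma r\,(q^2+2j)}{\zeta^2}.$$

Take $q$ as the independent variable. Where $W\ne0$, the equations for $1/\zeta$ and $j$ are holomorphic at $1/\zeta=0$. They have the solutions $1/\zeta=0$, $j=\mathrm{const}$, which are the elliptic curves (9).

Fix generic values $q_0,j_0$. On the curve $j=j_0$ take a closed loop which starts at $q=q_0$ and avoids $W=0$ and $q=\infty$. For $j$ near $j_0$ put

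$$T(j)=\oint\frac{dq}{W},\qquad U(j)=\oint\frac{q^2dq}{W}.$$

The identity $d(qW)=(j+2q^2-\frac34q^4)\,dq/W$ gives $\oint q^4dq/W=(4jT+8U)/3$.

Following the complex trajectories along the loop, we get a return map $P$ of the section $q=q_0$. Since $dt=(1+O(\zeta^{-1}))\,dq/(\zeta W)$, it has the form

$$\tilde\zeta=\zeta+A(j)+O(\zeta^{-1}),\qquad \tilde j=j+B(j)\zeta^{-\ell}+O(\zeta^{-\ell-1}), \tag{10}$$

with remainders holomorphic in $(1/\zeta,j)$. If $(\sigma,b)\neq(1/2,1)$, then

$$\ell=1,\qquad 2A=-bT+\tfrac12\beta U,\qquad B=\tfrac43(b-1)jT+(\gamma-\beta j)U. \tag{11}$$

If $(\sigma,b)=(1/2,1)$, only the last term of $dj/dt$ remains, and

$$\ell=3,\qquad 2A=-T,\qquad B=-\tfrac r2(2jT+U). \tag{12}$$

We write $B_*=B$ when $\ell=1$ and $B_*=0$ when $\ell=3$.

The determinant of $(2A,B)$ with respect to $(T,U)$ equals $r/2\neq0$ in (12). In (11) it equals

$$\delta=-b\gamma+\tfrac13(b+2)\beta j .$$

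If $b=0$, then $(b+2)\beta=-4\sigma\ne0$. If $\gamma=0$, then $(b+2)\beta=12\sigma(2\sigma-1)$, which is nonzero in the case (11). So $\delta\not\equiv0$.

Choose two loops forming a basis of the homology of the compact curve, and call them basic. The forms $dq/W$ and $q^2dq/W$ have no residues and form a basis of the cohomology. The cross-ratio of the branch points $q^2=2\pm2\sqrt{1+j}$ depends on $j$. Hence, by the classical theory of algebraic families of elliptic curves, the monodromy group has finite index in $SL_2(\mathbb Z)$.

Suppose that $g_1T+g_2U=0$ on some nonzero complex homology class, with $g_1,g_2$ algebraic in $j$. The continuations in $j$ which preserve $g_1,g_2$ still give a subgroup of finite index, and this subgroup acts irreducibly on $\mathbb C^2$. So the relation holds on all classes, and $g_1=g_2=0$. Together with the determinants above, this proves the following.

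**(I)** *For every nonzero complex linear combination of the basic loops, the functions $A$ and $B$ are linearly independent over the algebraic functions of $j$.*

## 5. On the webs invariant under the Lorenz system

By an invariant web we mean a closed algebraic subset of

$$\{(\mathbf x,[\pi])\in\mathbb C^3\times\mathbb P^2:\ \pi\cdot f(\mathbf x)=0\}$$

which has a finite nonempty fibre over a generic $\mathbf x$ and is preserved by the equations $\dot{\mathbf x}=f$, $\dot\pi=-f'^T\pi$. Thus it is a finitely-valued algebraic field of planes which contain $f$ and are carried to one another by the flow.

Suppose that such a web exists. On a generic section $q=q_0$ its planes cut out finitely many slopes $\varphi=dj/d\zeta$, each algebraic in $(\zeta,j)$ or identically infinite. Near $\zeta=\infty$ and a generic $j_0$, the finite slopes are convergent Laurent series in a root $\zeta^{-1/e}$, with coefficients algebraic in $j$.

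The map $P$ is holomorphic in $(\zeta^{-1/e},j)$ and permutes the slopes. So some power $P^n$ preserves each of them. Passing to this power multiplies $A$ and $B$ by $n$, which does not affect (I). We may therefore assume that, for both basic loops,

$$(\varphi\circ P)\,(\tilde\zeta_\zeta+\varphi\,\tilde\zeta_j)=\tilde j_\zeta+\varphi\,\tilde j_j. \tag{13}$$

The slope $\varphi\equiv\infty$ requires $A'=0$, and the slope $\varphi\equiv0$ requires $B=0$. Otherwise $\varphi=g(j)\zeta^{-\nu}+\dots$, where $\nu\in\mathbb Q$ and $g\neq0$ is algebraic. By (10),

$$\varphi\circ P=\varphi\,\Big(1+\frac{B_*g'/g-\nu A}{\zeta}+o(\zeta^{-1})\Big).$$

Then (13) becomes

$$(g'B_*-gB_*'-\nu gA)\,\zeta^{-\nu-1}+g^2A'\,\zeta^{-2\nu}+\ell B\,\zeta^{-\ell-1}+\dots=0,$$

where the omitted terms are smaller than the largest of the three displayed powers. There are three possibilities.

- If $\nu<1$, then $A'=0$.
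- If $\nu=1$, then $C=B_*-gA$ satisfies $gC'=(1+g')C$.
- If $\nu>1$, then $A=0$, $B=gA$ or $B=0$, according as $\nu<\ell$, $\nu=\ell$ or $\nu>\ell$.

The relations $A=0$, $B=gA$ and $B=0$ contradict (I) at once. In the other cases the two functions $A$, or the two functions $C$, of the basic loops solve the same homogeneous linear equation of first order. So a nontrivial constant combination of them vanishes, which again contradicts (I). Hence there is no invariant web.

We now use the extension of Singer's theorem in (W. Aziz, C. Christopher, C. Pantazi, S. Walcher, arXiv:2310.20451 and 2512.15522). It says that if a rational vector field $f$ has a Liouvillian first integral, then there are 1-forms $\omega\neq0$ and $\alpha$ over a finite algebraic extension of the field of rational functions with

$$\omega(f)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0 .$$

The Lie derivative of $\omega$ along $f$ is then $\alpha(f)\,\omega$. So the Zariski closure of the graph of $[\omega]$ is an invariant web.

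At the excluded point $(1/2,1,0)$ there is the known rational integral $(y^2+z^2)/(x^2-z)^2$. We have proved:

**(II)** *Let $\sigma\ne0$. The Lorenz system has an invariant web if and only if $(\sigma,b,r)=(1/2,1,0)$. The same condition is necessary and sufficient for a Liouvillian first integral.*

## 6. On the quadratures along the trajectories

We return to positive parameters and ask whether a rational function $g(\mathbf x)$ can satisfy

$$\dot g=c_1x+c_2z+c_3 \tag{14}$$

with constants $c_i$. This is a question about exponential factors, the subject of (X. Zhang, 2002). We derive the answer directly from the return map.

For generic $q_0$ the restriction of $g$ to the section is $g_0(j)\zeta^\nu+O(\zeta^{\nu-1})$, with $\nu\in\mathbb Z$ and $g_0$ algebraic. By (10),

$$\oint\dot g\,dt=g\circ P-g=(\nu g_0A+g_0'B_*)\,\zeta^{\nu-1}+O(\zeta^{\nu-2}). \tag{15}$$

By (I), the displayed coefficient is nonzero on a basic loop whenever $\nu g_0\ne0$. On the other hand, (9) gives

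$$\oint z\,dt=\frac{U-2T}{2\sigma}\zeta+O(1),\qquad \oint x\,dt=\oint\frac{q\,dq}W+O(\zeta^{-1}),\qquad \oint dt=\frac T\zeta+O(\zeta^{-2}).$$

First let $c_2\neq0$, and put $\mu=c_2/(2\sigma)$. Then $\nu=2$ and

$$2g_0A+g_0'B_*=\mu(U-2T).$$

This is impossible in the case (12), where the left side does not contain $U$. In the case (11), comparison of the coefficients of $T$ and $U$ gives

$$g_0=-\frac{\mu}{\delta}\Big(2(\gamma-\beta j)+\frac43(b-1)j\Big),\qquad g_0'=-\frac{2\sigma\mu}{\delta}.$$

The derivative of a rational function has no simple poles. So $\delta$ is constant, that is, $b=2\sigma$. The two formulas then require $2(b-1)=3\sigma$, whence $(\sigma,b)=(2,4)$.

For these values one checks that

$$g_*=\frac{y^2+z^2-xy+\frac14(1-2r)x^2}{x^2-4z}\qquad\text{satisfies}\qquad \dot g_*=z-\frac{rx^2}{x^2-4z}.$$

We replace $g$ by $g-c_2g_*$. Whether or not $c_2$ vanishes, we now have a rational function with

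$$\dot g=c_1x+c_3+\frac{c_2r\,x^2}{x^2-4z}=c_1x+c_3+\frac{c_2r}2q^2+O(\zeta^{-2}).$$

Its increments along the basic loops are bounded, so $\nu\le1$. Take a loop around one of the points $q=\infty$. On it $T=U=0$, so the increment (15) tends to zero. But $q\,dq/W$ has a nonzero residue at this point. Hence $c_1=0$.

The increments along the basic loops now tend to zero. So $g=g_0(j)+O(\zeta^{-1})$, where $g_0$ may vanish, and (15) gives

$$g_0'B_*=c_3T+\tfrac12c_2rU .$$

If $c_2\neq0$, then $B_*=4jT+2U$. We get $g_0'=c_2r/4$ and $c_3=c_2rj$, which is impossible for $r>0$. So $c_2=0$.

For $\ell=3$ we have $B_*=0$. For $\ell=1$ the coefficient $\gamma-\beta j$ of $U$ in $B_*$ is nonzero, so $g_0'=0$. In both cases $c_3=0$.

**(III)** *Equation (14) has a rational solution only if $c_1=c_2=c_3=0$.*

## 7. Killing tensors of the eight-dimensional space

We solve equation (8) in three steps.

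First let $I\in\mathbb C[\mathbf x,X,Z,u]$. The derivatives with respect to $X,Z,u$ commute with $D$ and with multiplication by $k$. If $I$ depended on these variables, differentiation would give a solution

$$F_0+F_1X+F_2Z+F_3u,\qquad (F_1,F_2,F_3)\neq0,\qquad F_i\in\mathbb C[\mathbf x].$$

Here $\dot F_i=kF_i$ for $i\ge1$. By (II) there are no nonconstant rational integrals, so $F_i=c_iF_*$ with a common polynomial $F_*$. Then $-F_0/F_*$ solves (14), contrary to (III). Thus $I$ is zero or a Darboux polynomial.

Next let $D_0$ be the derivation $D$ with $\mathbf p=0$. Let $I\in\mathbb C[\mathbf x,\pi,X,Z,u]$ be homogeneous of degree $n\geq1$ in $\pi$, with $D_0I=kI$. The polynomial $h_0=\pi\cdot f$ is irreducible, since the components of $f$ are coprime, and $D_0h_0=0$.

Suppose that $h_0$ does not divide $I$. Reduce $I$ modulo $h_0$, and take the coefficient $J(\mathbf x,\pi)$ of a monomial of highest degree in $X,Z,u$. Then

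$$J\not\equiv0,\qquad D_0J\equiv kJ\pmod{h_0}.$$

For generic $\mathbf x$ the form $J$ has a finite nonempty set of zeros on the projective line $h_0=0$. So the equations $J=h_0=0$ define an invariant web, contrary to (II).

Hence $h_0$ divides $I$, and the quotient solves the same equation. Repeating the argument, we find that $I$ is $h_0^n$ times a solution from the first step.

Finally let $I\in\mathcal R$ be any nonzero solution of (8). Its part of highest degree $n$ in $\pi$ solves the equation with $D_0$. So this part equals $h_0^nF_*\Pi(\mathbf p)$, where $\Pi$ is a polynomial and $F_*$ is the Darboux polynomial with cofactor $k$, unique up to a constant factor and possibly constant. We subtract the solution $(-h)^nF_*\Pi(\mathbf p)$ and use induction on $n$. This gives

$$I\in F_*\,\mathbb C[\mathbf p,h].$$

By Section 2, either $F_*=1$ and $k=0$, or $F_*=F^i$ and $k=i\lambda$. So (6) and (7) show that every Killing tensor $I$ satisfies

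$$K^eI=\Pi(K,L,p,H,N,M) \tag{16}$$

for some integer $e\geq0$ and some polynomial $\Pi$. The arguments of $\Pi$ are functionally independent. Indeed, $K,H,p$ are among the coordinates of Section 3, and among the functions $c$, $h$, $e^{-\lambda u}F$ only the first contains $Y$, only the second contains $\pi$ and only the third contains $u$.

It remains to remove the factor $K^e$. On the hypersurface $\rho=0$ we have

$$L=e^{-\kappa u}\xi,\qquad H=p_1\xi+p_2\eta+p_3\theta+\Psi_2\xi\theta-\Psi_3\xi\eta,\qquad N=e^{-\kappa u}H,$$

$$M=L^de^{d\sigma u}\ \ \text{in (a), (b)},\qquad M=e^{(2-2\kappa)u}(\eta^2+\theta^2-r\xi^2)\ \ \text{in (c)}. \tag{17}$$

The functions $p_1,\dots,p_4,L,H,u,\eta$ are independent there. So $L,p,H,N,M$ are algebraically independent on $\rho=0$, unless we are in case (a) or (b) with $\sigma/\kappa$ rational. We call this exception resonant. Since $5\kappa=3\sigma+1$ in (a) and $5\kappa=7\sigma-1$ in (b), it occurs exactly when $\sigma$ is rational.

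In the nonresonant case, if $e>0$, we put $\rho=0$ in (16) and find that $\Pi$ is divisible by $K$. Cancelling $K$ repeatedly, we reach $e=0$.

In the resonant case write $d\sigma/\kappa=n/m$ with coprime positive integers $m,n$. By (17), the relations on $\rho=0$ form a prime ideal of height one, generated by the irreducible binomial $M^mN^n-L^{dm}H^n$. This binomial is divisible by $\rho$ as a polynomial in the momenta, so

$$G=\frac{M^mN^n-L^{dm}H^n}{K} \tag{18}$$

is a Killing tensor of rank $dm+2n-1$.

We have $\partial G/\partial X=-dm\sigma L^{dm-1}H^n$, while the functions (17) do not depend on $X$. So on $\rho=0$ the function $G$ is transcendental over $L,p,H,N,M$. After $G$ is adjoined, every relation on $\rho=0$ is therefore still a multiple of the binomial, which equals $KG$. The same cancellation of $K$ now leads to $e=0$.

Since the arguments in (16) are independent, $G$ is not a polynomial in them. We have obtained the main result.

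**(IV)** *Let $\sigma,b,r>0$. The algebra of Killing tensors of the metric (2) is as follows.*

1. *Outside the cases (a), (b), (c), it is freely generated by the eight tensors (3).*
2. *In case (c), and in cases (a), (b) with irrational $\sigma$, it is freely generated by (3) and $M$.*
3. *In cases (a), (b) with rational $\sigma$, it is generated by (3), $M$ and $G$, with the single relation $KG=M^mN^n-L^{dm}H^n$. The tensor $G$ is not a polynomial in Killing tensors of lower rank.*

For example, at $(10,8/3,28)$ the number of linearly independent Killing tensors of rank $n$ is the coefficient of $t^n$ in

$$(1-t)^{-6}(1-t^2)^{-2}=1+6t+23t^2+68t^3+\dots$$

For $\sigma=1$, $b=2$ we have $n/m=5/2$, and $G$ has rank 13. In case (a) the ratio $n/m=10\sigma/(3\sigma+1)$ takes every rational value in $(0,10/3)$, so the rank of $G$ is unbounded. Other families of metrics with integrals of unbounded degree are known (K. Kiyohara, 2001; A. Galajinsky, arXiv:1201.3085).

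We can also bound the number of commuting integrals. Put $\varepsilon=1$ if $M$ is present and $\varepsilon=0$ otherwise. By (16), all Killing tensors are functions of $8+\varepsilon$ independent integrals.

The integrals $K$, $c$, $e^{-\lambda u}F$ depend only on $X^i$ and $v$, so they commute. Up to sign, the Poisson brackets with $N,p_2,p_4$ act on them as $\kappa K\,v\cdot\partial_v$, $\partial_Y$, $\partial_u$. The resulting matrix is triangular, with diagonal entries $\kappa K^2$, $-\sigma$, $-\lambda e^{-\lambda u}F$. For $\varepsilon=0$ the last row and column are omitted.

So the Poisson matrix of the $8+\varepsilon$ integrals has generic rank at least $4+2\varepsilon$. Its isotropic subspaces have dimension at most $(8+\varepsilon)-(2+\varepsilon)=6$.

**(V)** *For positive parameters, at most six functionally independent Killing tensors are in involution. Hence the geodesic flow of $D^8$ is never Liouville integrable by integrals polynomial in the momenta.*

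## 8. Laplace operator

Denote by a hat the substitution $p_i\to\partial/\partial X^i$, $v^i\to\partial/\partial\Psi_i$, with the coordinates written on the left. The determinant of the metric (2) is constant and $\operatorname{div}Q=0$. Therefore the Laplace operator is $\Delta=2\hat H$.

For a function $I$ of $X^i$ and $v$ alone, polynomial in $v$, one has $[\hat H,\hat I]=\widehat{dI/ds}$. So $\hat K,\hat L,\hat M$ commute with $\Delta$, as do the operators $\hat p_i$. Further,

$$[\hat H,\hat S]=\hat H,\qquad [\hat H,e^{-\kappa u}]=-\kappa\hat K .$$

Hence $\hat N=e^{-\kappa u}\hat H+\kappa\hat K\hat S$ also commutes with $\Delta$.

In the resonant case, consider the right ideal of operators divisible on the left by $\hat K$. It is preserved under left multiplication by $\hat H,\hat N,\hat L,\hat M$ and by functions of $u$. Modulo this ideal,

$$\hat N\equiv e^{-\kappa u}\hat H\equiv\hat He^{-\kappa u},\qquad \hat M\equiv\hat L^de^{d\sigma u}.$$

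It follows that

$$\hat M^m\hat N^n-\hat L^{dm}\hat H^n=\hat K\,\mathcal G$$

for a differential operator $\mathcal G$ with principal symbol $G$. Since $\hat K[\Delta,\mathcal G]=0$, the operator $\mathcal G$ commutes with $\Delta$.

The principal symbol of any operator commuting with $\Delta$ is a Killing tensor. By (IV) we can subtract a polynomial in the operators above which has the same principal symbol, and so lower the order. Induction gives:

**(VI)** *For positive parameters, the algebra of differential operators on $D^8$ with smooth coefficients which commute with $\Delta$ is generated by $\hat p_1,\dots,\hat p_4,\hat K,\hat L,\Delta,\hat N$, together with $\hat M$ and $\mathcal G$ when these are defined. Every Killing tensor is the principal symbol of such an operator.*

## 9. Eikonal equation

For the metric (2) the eikonal equation is

$$\frac{\partial\Phi}{\partial X^i}\frac{\partial\Phi}{\partial\Psi_i}-\Psi_kQ^k\Big(\frac{\partial\Phi}{\partial\Psi}\Big)=0 .$$

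Substitution shows that every solution of (1), with no restriction on the parameters, gives a solution

$$\Phi=e^{\kappa u}\big(\Psi_1x(u)+\Psi_2y(u)+\Psi_3z(u)+\Psi_4\big).$$

The characteristics of the equation are the null geodesics $H=0$. Their polynomial integrals of a given degree, taken modulo $H$, are the trace-free conformal Killing tensors. In dimension at least three these form a finite-dimensional space; see (T. Branson, A. Čap, M. Eastwood, A. R. Gover, Internat. J. Math. 17, 2006).

So the reduction of Section 3 and the solution of (8) apply with $H=0$. By (6) we now have $h=\kappa S-p_4$. Every such integral therefore satisfies

$$K^eI=\Pi(K,L,p,S,M)$$

on the part $\rho\neq0$ of the null cone, and by continuity on the whole cone.

On the set $\rho=H=0$, $\xi\theta\neq0$, we solve $H=0$ for $\Psi_2$. The functions $L,p,M$ are independent there by (17). They do not contain $\Psi_1$, whereas $S$ does. So there are no relations, even in the resonant case, and the factor $K^e$ can be cancelled as before.

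**(VII)** *For positive parameters, the integrals of the characteristics of the eikonal equation which are polynomial in the momenta are freely generated, modulo $H$, by $p_1,\dots,p_4,K,L,S$, together with $M$ in the cases (a), (b), (c). In particular, $D^8$ has a conformal Killing tensor which is not, modulo the metric, a polynomial in conformal Killing vectors if and only if the Lorenz system has an invariant algebraic surface.*
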